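\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FWER}{\mathrm{FWER}}

\title{Simultaneous Inference on Pairwise Differences under Unknown Unequal Variances with Application to Dunnett's C Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comparing all pairs among $k$ normal means is a routine task. When the variances are unknown and unequal, the classical procedures with proven coverage stay wider than the Tukey--Kramer intervals even in large samples, and the narrower procedures used in practice rest on simulation. Among the latter, Dunnett's C procedure has been regarded as conservative since 1980. We show that it is not. It fails at every nominal level with three groups of three observations. For many groups with $\nu$ degrees of freedom each, we find the exact limit of its worst-case familywise error. This limit equals the nominal level if $\nu/\log^2k\to\infty$, equals one if $\nu/\log^2k\to0$, and has an explicit formula in between. We also give a replacement, based on inverting a randomization test. It is valid for all sample sizes and variances, and it converges to the Tukey--Kramer procedure for fixed $k$. In balanced designs, its critical value is asymptotically the smallest valid constant as $\nu\to\infty$, uniformly in $k$, and its worst-case error tends to the nominal level whenever $\nu/\log k\to\infty$. A variant is valid in finite samples for all independent symmetric errors.
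\end{abstract}

\section{Introduction}\label{sec:intro}

Simultaneous intervals for all pairwise differences are among the oldest tools of multiple comparisons \citep{benjamini2002}. When the variances are known up to a common factor, the standard intervals are those of \citet{tukey1953} and \citet{kramer1956}. \citet{hayter1984} proved that they are conservative in every one-way layout.

The problem is harder when each group has its own unknown variance. There are two families of classical procedures; see \citet{tamhane1979} and \citet{hochberg1987}. The first has proven coverage. It includes the procedures of \citet{spjotvoll1972}, \citet{hochberg1976} and \citet{dalal1978}, which are built on independent Student statistics, and Bonferroni-type adjustments of conservative two-sample intervals. These procedures do not in general reduce to the Tukey--Kramer intervals as the samples grow.

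The second family is calibrated by approximation. \citet{games1976} use the studentized range with Welch's degrees of freedom, which is known from simulation to be somewhat liberal. In response, \citet{dunnett1980} proposed two procedures, called C and T3, which were conservative in his simulations. The C procedure has the Tukey--Kramer limit. To our knowledge, whether it always attains its nominal coverage has remained open. Two examples show what goes wrong.

\begin{example}[Triplicates]\label{ex:three}
Take three groups of three observations, and let the third variance be very small. The comparisons with the third group are then nearly two independent Student tests. The C procedure is calibrated as if all comparisons shared one variance estimate. Here there are two estimates, and each has its own chance of being too small. At nominal level $0.05$, the familywise error exceeds $0.054$.
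\end{example}

\begin{example}[Many groups]\label{ex:many}
Take $k$ groups with equal variances and $\nu$ degrees of freedom each, where $\log k\ll\nu\ll\log^2k$. The extreme comparisons tend to involve groups whose variances were underestimated. This inflates the largest statistic by a relative amount of order $(\log k)/\nu$. The studentized range allows for an inflation of order only $\nu^{-1/2}$. The familywise error of the C procedure then tends to one, although the variances are equal.
\end{example}

\subsection{Our contribution}

We settle the question about the C procedure in the negative. Theorem~\ref{thm:C} gives a counterexample at every level, and determines the limiting worst-case error for balanced designs with many groups. It also shows that the errors of the Games--Howell and T3 procedures can tend to one.

We also construct a critical value that is valid in finite samples (Theorem~\ref{thm:valid}) and asymptotically optimal (Theorem~\ref{thm:opt}). The main device is to test a hypothesized vector of means conditionally on the lengths of the residual vectors. The normal scores of the randomization ranks are then exactly independent standard normal variables. Hayter's inequality therefore applies with these random lengths in place of the unknown standard deviations. The same device handles symmetric errors (Theorem~\ref{thm:sym}).

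Several ingredients are classical. For randomization tests, see \citet[Chapter 15]{lehmann2005}. Spending a small part of the level to confine a nuisance parameter follows \citet{berger1994}. Our comparison of Student and normal quantiles is due to \citet{wallace1959}. One of our two critical values refines the Cauchy--Schwarz bound of \citet{spjotvoll1972}. \citet{herberich2010} give heteroscedastic procedures that are asymptotically valid for fixed $k$, and \citet{fan2007} study how many one-sample $t$-tests can be calibrated at once.

\section{Problem Setup and Notation}\label{sec:setup}

We observe $k\ge2$ independent samples. Sample $i$ is a vector $X_i\in\mathbb R^{n_i}$ with $n_i\ge2$ and location $\mu_i$. Write $e_i=X_i-\mu_i\one$, $\nu_i=n_i-1$ and $\nu=\min_i\nu_i$. Define
\[
Y_i=\bar X_i-\mu_i,\qquad s_i^2=\frac{\|X_i-\bar X_i\one\|^2}{n_i\nu_i},\qquad T_i=\frac{Y_i}{s_i}.
\]
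Thus $s_i$ is the usual standard error, and
\begin{equation}\label{eq:norm}
\|e_i\|^2=n_i(\nu_is_i^2+Y_i^2).
\end{equation}

Our general assumption is that $e_i\neq0$ almost surely and that, for a known compact group $\GG_i$ of orthogonal matrices,
\begin{equation}\label{A1}
g\,e_i\overset{d}{=}e_i\qquad(g\in\GG_i).\tag{A1}
\end{equation}
Our main case is the normal model
\begin{equation}\label{A2}
e_i\sim N(0,\sigma_i^2I),\qquad\sigma=(\sigma_1,\dots,\sigma_k)\in(0,\infty)^k\text{ unknown}.\tag{A2}
\end{equation}
It satisfies \eqref{A1} with the full orthogonal group.

Fix $\alpha\in(0,1)$. We consider intervals for $\mu_i-\mu_j$ of the form
\begin{equation}\label{eq:int}
\bar X_i-\bar X_j\pm c_{ij}\,(s_i^2+s_j^2)^{1/2}\qquad(i<j).
\end{equation}
Their familywise error, $\FWER(\sigma)$, is the probability that at least one interval misses its target. If all $c_{ij}$ equal a constant $c$, then $\FWER(\sigma)=\pr_\sigma(M>c)$, where
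\[
M=\max_{i<j}\frac{|Y_i-Y_j|}{(s_i^2+s_j^2)^{1/2}}.
\]
The smallest valid constant under \eqref{A2} is
\[
c^*=\inf\Big\{c:\ \sup_\sigma\pr_\sigma(M>c)\le\alpha\Big\}.
\]

Let $\Phi$ and $F_\nu$ be the standard normal and Student distribution functions. Let $R_k$ be the range of $k$ independent standard normal variables, and let $q_k(\alpha)$ be its upper $\alpha$ point. The Tukey--Kramer constant for known variances is $\tau_k(\alpha)=q_k(\alpha)/\sqrt2$.

We use the following theorem of \citet{hayter1984}. If $Z_1,\dots,Z_k$ are independent standard normal variables and $\rho_1,\dots,\rho_k$ are positive constants, then
\begin{equation}\label{eq:hayter}
\pr\bigg\{\max_{i<j}\frac{|\rho_iZ_i-\rho_jZ_j|}{(\rho_i^2+\rho_j^2)^{1/2}}>\tau_k(\gamma)\bigg\}\le\gamma\qquad(0<\gamma<1).
\end{equation}

\section{Main Method}\label{sec:method}

All proofs are in the Appendix. We start with a hypothesis that specifies the whole vector $\mu$, so that each $e_i$ is known. Let $g$ be uniform on $\GG_i$, and let $\xi_1,\dots,\xi_k$ be uniform on $(0,1)$, all independent of each other and of the data. The randomization rank of the $i$th residual sum is
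\[
U_i=\pr(\one^\top ge_i<\one^\top e_i\mid e_i)+\xi_i\,\pr(\one^\top ge_i=\one^\top e_i\mid e_i).
\]
For positive constants $\kappa_i$, put
\[
z_i=\Phi^{-1}(U_i),\qquad\rho_i=\kappa_i\|e_i\|,\qquad H=\max_{i<j}\frac{|\rho_iz_i-\rho_jz_j|}{(\rho_i^2+\rho_j^2)^{1/2}}.
\]

\begin{theorem}\label{thm:pivot}
Suppose that \eqref{A1} holds. At the true $\mu$, the variables $z_1,\dots,z_k$ are independent standard normal and are independent of $(\|e_1\|,\dots,\|e_k\|)$. Consequently $\pr\{H>\tau_k(\gamma)\}\le\gamma$ for all sample sizes and all $\gamma\in(0,1)$.
\end{theorem}

We cannot simply invert this test, because the $\rho_i$ grow without bound when the hypothesized means are shifted together. We therefore also bound the scores. Set
\begin{equation}\label{eq:tuning}
\beta=\frac{\alpha}{\nu+1},\qquad b=\Phi^{-1}\Big(1-\frac{\beta}{2k}\Big),\qquad\tau=\tau_k(\alpha-\beta).
\end{equation}
By Theorem~\ref{thm:pivot} and the union bound,
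\begin{equation}\label{eq:set}
\mathcal C=\Big\{\mu:\ H\le\tau,\ \max_i|z_i|\le b\Big\}
\end{equation}
is a confidence set of level at least $1-\alpha$. In the normal model, with suitable $\kappa_i$, its projections onto the pairwise differences lie within the intervals \eqref{eq:int} with critical value
\begin{equation}\label{eq:c1}
c_1=e^{2\eta}\{\tau+\eta(b-\tau)_+\},\qquad\eta=\frac{b^2+1}{4\nu-2}.
\end{equation}

For many groups, a second bound is useful. Put
\[
T^+=\max(0,T_1,\dots,T_k),\qquad T^-=\max(0,-T_1,\dots,-T_k),\qquad D=\{(T^+)^2+(T^-)^2\}^{1/2}.
\]
Under \eqref{A2}, the law of $D$ does not depend on $\sigma$. Let $c_0$ be its upper $\alpha$ point. Our critical value is
\[
\hat c=\min(c_0,c_1).
\]

\begin{theorem}\label{thm:valid}
Suppose that \eqref{A2} holds. For every $k\ge2$, all $n_i\ge2$ and every $\sigma$,
\[
\pr_\sigma(M>\hat c)\le\alpha.
\]
\end{theorem}

The next result shows that this guarantee costs nothing asymptotically.

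\begin{theorem}\label{thm:opt}
Suppose that \eqref{A2} holds and $\nu\to\infty$.
\begin{enumerate}
\item[(a)] If $k$ is fixed, then $\hat c\to\tau_k(\alpha)$, $c^*\to\tau_k(\alpha)$ and $\sup_\sigma\pr_\sigma(M>\hat c)\to\alpha$.
\item[(b)] If all $n_i$ are equal, then $\hat c/c^*\to1$ uniformly in $k\ge2$.
\item[(c)] If all $n_i$ are equal and $\nu/\log k\to\infty$, then $\pr_\sigma(M>\hat c)\to\alpha$ at equal variances.
\end{enumerate}
\end{theorem}

\subsection{Concrete procedure and practical considerations}

\begin{center}\textsc{Procedure 1}\end{center}
\begin{enumerate}
\item Compute $c_1$ from \eqref{eq:tuning} and \eqref{eq:c1}.
\item Compute $c_0$ from the joint distribution
\[
\pr(T^+\le x,\ T^-\le y)=\prod_{i=1}^k\{F_{\nu_i}(x)-F_{\nu_i}(-y)\}\qquad(x,y\ge0).
\]
\item Report $\bar X_i-\bar X_j\pm\min(c_0,c_1)\,(s_i^2+s_j^2)^{1/2}$ for all $i<j$.
\end{enumerate}

Both constants depend only on $\alpha$ and the sample sizes. Taking the smaller one therefore needs no further adjustment. The reported intervals involve no auxiliary randomness.

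\begin{remark}[Why condition on the lengths]
One could instead replace each $\sigma_i$ by a simultaneous upper confidence bound and then apply \eqref{eq:hayter}. For fixed $k$, this widens the intervals by a relative amount of order at least $\nu^{-1/2}$. In contrast, $b^2=O(\log\nu)$, so $c_1=\tau_k(\alpha)+O(\nu^{-1}\log^{3/2}\nu)$. Conditioning removes the first-order cost of estimating the variances.~$\blacksquare$
\end{remark}

\begin{remark}[Small designs]
We do not claim that $\hat c$ is the best valid constant in every finite design. With few groups, a Bonferroni bound can be smaller. Any other valid constant may be included in the minimum, and Theorems~\ref{thm:valid} and~\ref{thm:opt} continue to hold.~$\blacksquare$
\end{remark}

\section{Application: Dunnett's C Procedure}\label{sec:C}

Let $S_f=(\chi_f^2/f)^{1/2}$ be independent of $R_k$, and let $q_{k,f}(\alpha)$ be the upper $\alpha$ point of $R_k/S_f$. The C procedure uses \eqref{eq:int} with
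\[
c_{ij}=\frac{q_{k,\nu_i}(\alpha)s_i^2+q_{k,\nu_j}(\alpha)s_j^2}{\sqrt2\,(s_i^2+s_j^2)}.
\]
In this section all samples have size $\nu+1$, so this is the constant $q_{k,\nu}(\alpha)/\sqrt2$.

The other two procedures use Welch's degrees of freedom,
\[
f_{ij}=\nu\,\frac{(s_i^2+s_j^2)^2}{s_i^4+s_j^4}\in[\nu,2\nu].
\]
Games--Howell takes $c_{ij}=q_{k,f_{ij}}(\alpha)/\sqrt2$. T3 takes the upper $\alpha$ point of $R'_k/S_f$ at $f=f_{ij}$. Here $R'_k$ is the largest modulus of $\binom k2$ independent standard normal variables, and is independent of $S_f$.

Let $G$ be the sum of two independent standard Gumbel variables, and let $Z$ be an independent standard normal variable. For $\theta\in(0,\infty]$, let $x_\alpha(\theta)$ be the upper $\alpha$ point of $G+(8/\theta)^{1/2}Z$, with the convention $1/\infty=0$.

\begin{theorem}\label{thm:C}
Suppose that \eqref{A2} holds with equal sample sizes, and let $\alpha\in(0,1)$.
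\begin{enumerate}
\item[(a)] For three groups of three observations, the C procedure satisfies
\[
\sup_\sigma\FWER(\sigma)\ge\frac{\alpha}{\alpha+m(1-\alpha)}>\alpha,\qquad m=\frac12+\frac{3\sqrt3}{4\pi}\approx0.9135.
\]
\item[(b)] If $k\to\infty$ and $\nu/\log^2k\to\theta\in(0,\infty]$, then the C procedure satisfies
\[
\sup_\sigma\FWER(\sigma)\longrightarrow\pr\{G+2/\theta>x_\alpha(\theta)\}.
\]
The error at equal variances has the same limit. For $\theta=\infty$, the limit is $\alpha$.
\item[(c)] If $k\to\infty$ and $\nu/\log^2k\to0$, then the errors of the C and Games--Howell procedures at equal variances tend to one. The same holds for T3 if $\nu\log\log k/\log^2k\to0$.
\end{enumerate}
\end{theorem}

Part (a) gives Example~\ref{ex:three}, and part (c) gives Example~\ref{ex:many}. Part (c) includes every fixed sample size. Thus no minimum number of observations per group makes any of these procedures valid for all $k$.

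\section{Discussion and Extensions}

\subsection{Sample size and a simple approximation}

Our results separate two sample-size scales. In the range $\log k\ll\nu\ll\log^2k$, the error of the C procedure at equal variances tends to one. In the same range, the error of Procedure~1 tends to $\alpha$.

They also suggest how to correct the Tukey--Kramer constant for estimated variances. One should convert half the range into a Student quantile:
\[
\tilde c=\sqrt2\,F_\nu^{-1}\big[\Phi\{q_k(\alpha)/2\}\big].
\]
In balanced designs with $\nu/\log k\to\infty$, we have $\sup_\sigma\pr_\sigma(M>\tilde c)\to\alpha$; see Appendix~\ref{app:opt}. Unlike $\hat c$, this value has no finite-sample guarantee.

\subsection{Symmetric errors}

Suppose now that \eqref{A1} holds for the group of diagonal matrices with entries $\pm1$. This covers all independent symmetric errors, without moment conditions or identical distributions.

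Fix $\beta\in(0,\alpha)$, put $b=\{2\log(2k/\beta)\}^{1/2}$, and suppose that $b^2<n_i$ for all $i$. Define
\begin{gather*}
r_i=s_i\Big(\frac{\nu_i}{n_i-b^2}\Big)^{1/2},\qquad
\Delta_i=0.56\bigg(\frac{\|X_i-\bar X_i\one\|_\infty}{\|X_i-\bar X_i\one\|}+\frac b{n_i}\bigg),\\
\zeta_i=\Phi^{-1}\{\Phi(b)+\Delta_i\}-b.
\end{gather*}
We use the intervals
\begin{equation}\label{eq:sym}
\bar X_i-\bar X_j\pm\big\{\tau_k(\alpha-\beta)(r_i^2+r_j^2)^{1/2}+\zeta_ir_i+\zeta_jr_j\big\}.
\end{equation}
If $s_i=0$ or $\Phi(b)+\Delta_i\ge1$, the intervals involving group $i$ are taken to be the whole line.

\begin{theorem}\label{thm:sym}
Under these conditions, the intervals \eqref{eq:sym} have simultaneous coverage at least $1-\alpha$.

Suppose also that $k$ is fixed and each sample is i.i.d.\ from a fixed law with a finite fourth moment. Let $n=\min_in_i\to\infty$ and $\beta=\alpha/\log n$. Then each half-width, divided by $\tau_k(\alpha)(s_i^2+s_j^2)^{1/2}$, tends to one in probability.
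\end{theorem}

These closed-form intervals rely on a Berry--Esseen bound, and are informative only in very large samples.

\section{Conclusion}

Dunnett's C procedure does not guarantee its nominal coverage, and with many groups its failure is governed by $\nu/\log^2k$. Conditioning on residual lengths gives intervals that are valid in finite samples and have the Tukey--Kramer length in the limit.

Two questions remain. We have not determined $c^*$ in finite designs. Also, when $\nu\to\infty$ with $\nu=O(\log k)$, we have shown that $\hat c/c^*\to1$, but not that the error tends to $\alpha$.

\appendix

\section{Proof of Theorem~\ref{thm:pivot}}

Fix $i$ and drop the subscript. Let $K_e$ be the distribution function of $\one^\top ge$ for fixed $e$ and uniform $g$. By invariance of Haar measure, $K_{he}=K_e$ for all $h\in\GG$.

Now let $h$ be uniform on $\GG$ and independent of $(e,\xi)$. By \eqref{A1}, we may replace $e$ by $he$ when finding the law of $(U,\|e\|)$. Given $e$, the variable $\one^\top he$ has distribution function $K_e=K_{he}$. Its randomized probability integral transform is therefore uniform on $(0,1)$. Since $\|he\|=\|e\|$, it follows that $U$ is uniform and independent of $\|e\|$.

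Independence of the samples gives the first claim. For the second, condition on all the lengths and apply \eqref{eq:hayter}.\qed

\section{Proof of Theorem~\ref{thm:valid}}

The following bounds are due to \citet{wallace1959}. We include a proof.

\begin{lemma}\label{lem:wallace}
Let $\nu\ge1$, $z=\Phi^{-1}\{F_\nu(t)\}$ and $\omega=\log(1+t^2/\nu)$. Then
\[
(\nu-\tfrac12)\,\omega\le z^2\le\nu\omega.
\]
\end{lemma}

\begin{proof}
Let $t$ have the Student law. A change of variables shows that $u=(\nu\omega)^{1/2}$ has density on $(0,\infty)$ proportional to
\[
e^{-u^2/2}\,\psi(u^2/\nu),\qquad\psi(w)=\Big(\frac{w}{1-e^{-w}}\Big)^{1/2}.
\]
The function $\psi$ is increasing, while $e^{-w/4}\psi(w)=\{(w/2)/\sinh(w/2)\}^{1/2}$ is decreasing. By monotone likelihood ratios, $u$ is stochastically larger than $|Z|$ and stochastically smaller than $\{\nu/(\nu-\frac12)\}^{1/2}|Z|$, where $Z$ is standard normal. Since $|z|$ is an increasing function of $u$ and has the law of $|Z|$, comparing quantiles gives the claim.
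\end{proof}

\emph{Validity of $c_0$.} For every ordered pair, the Cauchy--Schwarz inequality gives
\[
Y_i-Y_j\le s_iT^++s_jT^-\le D\,(s_i^2+s_j^2)^{1/2}.
\]
Hence
\begin{equation}\label{eq:MD}
M\le D\qquad\text{for every }\sigma,
\end{equation}
and $c_0$ is valid.

\emph{Validity of $c_1$.} Use the full orthogonal groups. Since $T_i$ is a strictly increasing function of $\one^\top e_i/\|e_i\|$, we have $U_i=F_{\nu_i}(T_i)$. Put
\[
m_i=\nu_i-\tfrac12,\qquad\kappa_i=(n_im_i)^{-1/2},\qquad\omega_i=\log(1+T_i^2/\nu_i).
\]
It suffices to show that $M\le c_1$ whenever the true $\mu$ belongs to the set \eqref{eq:set}.

On this event, Lemma~\ref{lem:wallace} gives $\omega_i\le b^2/m_i$. Also $\nu_i/m_i\le e^{1/(2m_i)}$. By \eqref{eq:norm},
\begin{equation}\label{eq:rho}
\frac{\rho_i}{s_i}=\Big(\frac{\nu_i}{m_i}\Big)^{1/2}e^{\omega_i/2}\le\exp\Big(\frac{2b^2+1}{4m_i}\Big)\le e^{2\eta}.
\end{equation}

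Let $W_i=\rho_iz_i$. It has the sign of $Y_i$, and almost surely
\[
\frac{Y_i^2}{W_i^2}=\frac{m_i\omega_i}{z_i^2}\cdot\frac{1-e^{-\omega_i}}{\omega_i}.
\]
The first factor lies in $[m_i/\nu_i,1]$ by Lemma~\ref{lem:wallace}. The second lies in $[e^{-\omega_i/2},1]$. Therefore
\begin{equation}\label{eq:ratio}
e^{-\eta}\le Y_i/W_i\le1.
\end{equation}

Fix a pair with $Y_i\ge Y_j$, and write $\rho_{ij}=(\rho_i^2+\rho_j^2)^{1/2}$. If $Y_i\ge0\ge Y_j$, then \eqref{eq:ratio} gives
\[
Y_i-Y_j\le W_i-W_j\le\tau\rho_{ij}.
\]
If both are positive, then $W_i\le b\rho_{ij}$, and
\begin{align*}
Y_i-Y_j&\le W_i-e^{-\eta}W_j=e^{-\eta}(W_i-W_j)+(1-e^{-\eta})W_i\\
&\le\{\tau+(1-e^{-\eta})(b-\tau)\}\rho_{ij}\le\{\tau+\eta(b-\tau)_+\}\rho_{ij}.
\end{align*}
The case where both are negative is symmetric. Together with \eqref{eq:rho}, these bounds give $M\le c_1$.

Both constants are nonrandom and valid, so their minimum is valid.\qed

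\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

For balanced designs, write
\[
a=\Phi^{-1}(1-1/k),\qquad A=F_\nu^{-1}(1-1/k).
\]
As $k\to\infty$, we use the classical facts
\begin{equation}\label{eq:classical}
a^2=2\log k-O(\log\log k),\qquad a(R_k-2a)\Rightarrow G;
\end{equation}
see \citet{gumbel1947}. Lemma~\ref{lem:wallace} gives
\begin{equation}\label{eq:A}
a^2+\frac{a^4}{2\nu}\le\nu\big(e^{a^2/\nu}-1\big)\le A^2\le\nu\big(e^{a^2/(\nu-1/2)}-1\big).
\end{equation}

\begin{lemma}\label{lem:ext}
Suppose that \eqref{A2} holds with equal sample sizes and equal variances, and that $k,\nu\to\infty$.
\begin{enumerate}
\item[(i)] Both $M/(\sqrt2A)$ and $D/(\sqrt2A)$ tend to one in probability.
\item[(ii)] If also $\nu/\log k\to\infty$, then $A/a\to1$, and both $a(\sqrt2M-2A)$ and $a(\sqrt2D-2A)$ converge in distribution to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the Student density, $\bar F=1-F_\nu$ and $\lambda=p/\bar F$. Direct differentiation gives
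\[
-\frac{d}{dy}\Big\{p(y)\frac{\nu+y^2}{\nu y}\Big\}=p(y)(1+y^{-2}).
\]
Integrating from $y$ to infinity yields
\begin{equation}\label{eq:hazard}
\frac{\nu y}{\nu+y^2}\le\lambda(y)\le(1+y^{-2})\frac{\nu y}{\nu+y^2}\qquad(y>0).
\end{equation}

Let $I$ and $J$ index the largest and smallest $T_i$. With probability tending to one, $T_I=T^+$ and $T_J=-T^-$. Put $\delta=(s_I-s_J)/(s_I+s_J)$. On that event, the pair $(I,J)$ and \eqref{eq:MD} give
\begin{equation}\label{eq:sandwich}
\frac{T^++T^-+\delta(T^+-T^-)}{(1+\delta^2)^{1/2}}\le\sqrt2M\le\sqrt2D=\{(T^++T^-)^2+(T^+-T^-)^2\}^{1/2}.
\end{equation}
By Theorem~\ref{thm:pivot}, the lengths $\|e_i\|$ are independent of all the $T_i$. Thus $\|e_I\|^2$ and $\|e_J\|^2$ are independent $\chi^2_{\nu+1}$ variables, up to a common scale. By \eqref{eq:norm},
\begin{equation}\label{eq:sratio}
\frac{s_I^2}{s_J^2}=\{1+O_P(\nu^{-1/2})\}\frac{\nu+(T^-)^2}{\nu+(T^+)^2}.
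\end{equation}

(i) Since $A\ge a\to\infty$, \eqref{eq:hazard} shows that $y\lambda(y)\to\infty$ uniformly over $y\ge A/2$. Also $k\bar F(A)=1$. Hence $k\bar F(rA)$ tends to zero for $r>1$, and to infinity for $1/2<r<1$. It follows that $T^\pm/A\to1$ in probability. Then \eqref{eq:sratio} gives $\delta\to0$ in probability, and \eqref{eq:sandwich} proves (i).

(ii) Now $a^2/\nu\to0$, so \eqref{eq:A} gives $A/a\to1$. By \eqref{eq:hazard}, $\lambda(A+x/a)/a\to1$ locally uniformly in $x$. Therefore
\begin{equation}\label{eq:tail}
k\bar F(A+x/a)\to e^{-x}.
\end{equation}
The product formula in Procedure~1 now shows that $a(T^+-A)$ and $a(T^--A)$ converge jointly to independent standard Gumbel variables.

In particular, $T^+-T^-=O_P(1/a)$ and $(T^+)^2-(T^-)^2=O_P(1)$. So \eqref{eq:sratio} gives $\delta=O_P(\nu^{-1/2})$. Both ends of \eqref{eq:sandwich} then differ from $T^++T^-$ by
\[
O_P\Big(\frac a\nu+\frac1{a\sqrt\nu}+\frac1{a^3}\Big)=o_P(1/a).
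\]
This proves (ii).
\end{proof}

To prove the theorem, let $\underline c$ be the upper $\alpha$ point of $M$ when $\sigma_i^2=n_i$ for all $i$. By Theorem~\ref{thm:valid},
\begin{equation}\label{eq:chain}
\underline c\le c^*\le\hat c=\min(c_0,c_1).
\end{equation}

(a) For fixed $k$ and $\sigma_i^2=n_i$, we have $M\Rightarrow R_k/\sqrt2$. Thus $\underline c\to\tau_k(\alpha)$. Also $\beta\to0$ and $b^2=O(\log\nu)$, so $c_1\to\tau_k(\alpha)$. All three claims follow from \eqref{eq:chain}, this weak limit and Theorem~\ref{thm:valid}.

(b) Every sequence of designs has a subsequence along which $k$ is constant or tends to infinity. In the first case, use (a). In the second, Lemma~\ref{lem:ext}(i) gives $c_0/\underline c\to1$, and \eqref{eq:chain} applies.

(c) Again we may suppose that $k\to\infty$. The law of $G$ has a continuous, strictly increasing distribution function. Let $x$ be its upper $\alpha$ point. By Lemma~\ref{lem:ext}(ii), both $a(\sqrt2\,\underline c-2A)$ and $a(\sqrt2c_0-2A)$ tend to $x$. By \eqref{eq:chain}, so does $a(\sqrt2\hat c-2A)$. Hence $\pr(M>\hat c)\to\pr(G>x)=\alpha$.\qed

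\medskip
\emph{The approximation $\tilde c$.} For fixed $k$, we have $\tilde c\to\tau_k(\alpha)$. The error at equal variances therefore tends to $\alpha$. For any $\alpha'\in(\alpha,1)$, the value $\tilde c$ eventually exceeds the constant $c_1$ for level $\alpha'$, which bounds the worst-case error by $\alpha'$.

For $k\to\infty$, \eqref{eq:classical} gives $k[1-\Phi\{q_k(\alpha)/2\}]\to e^{-x/2}$. Then \eqref{eq:tail} gives $a(\sqrt2\tilde c-2A)\to x$. The claim follows from Lemma~\ref{lem:ext}(ii) and \eqref{eq:MD}.

\section{Proof of Theorem~\ref{thm:C}}

(a) Let $c=q_{3,2}(\alpha)/\sqrt2$. The six normalized pairwise contrasts in $\mathbb R^3$ form a regular hexagon in the plane orthogonal to $\one$. Hence $R_3/\sqrt2$ has the law of $r\cos\vartheta$, where $r^2\sim\chi_2^2$ and $\vartheta$ is independent and uniform on $[0,\pi/6]$. Note that $\E\cos^2\vartheta=m$.

Since $S_2^2$ is standard exponential,
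\[
\alpha=1-\E\exp\Big(-\frac{r^2\cos^2\vartheta}{c^2}\Big)
=\E\,\frac{2\cos^2\vartheta}{c^2+2\cos^2\vartheta}\le\frac{2m}{c^2+2m},
\]
where the last step is Jensen's inequality. Thus $c^2\le2m(1-\alpha)/\alpha$.

Keep $\sigma_1=\sigma_2=1$ and let $\sigma_3\to0$. The statistics for the pairs $(1,3)$ and $(2,3)$ converge jointly to $|T_1|$ and $|T_2|$. These are independent, and $\pr(|T_1|\le c)=c/(c^2+2)^{1/2}$. Therefore
\[
\liminf_{\sigma_3\to0}\FWER(\sigma)\ge\frac{2}{c^2+2}\ge\frac{\alpha}{\alpha+m(1-\alpha)}.
\]

(b) Here $a^4/(2\nu)\to2/\theta$. Expanding the upper bound in \eqref{eq:A} gives
\[
A^2-a^2=\frac{a^4}{2\nu}+O\Big(\frac{a^2}{\nu}+\frac{a^6}{\nu^2}\Big)\to\frac2\theta.
\]
Since $A/a\to1$, we get $2a(A-a)\to2/\theta$. By Lemma~\ref{lem:ext}(ii), at equal variances,
\begin{equation}\label{eq:limM}
a(\sqrt2M-2a)\Rightarrow G+2/\theta,\qquad a(\sqrt2D-2a)\Rightarrow G+2/\theta.
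\end{equation}

For the critical value, note that $(2\nu)^{1/2}(S_\nu^{-1}-1)\Rightarrow Z$ and $2a^2/(2\nu)^{1/2}\to(8/\theta)^{1/2}$. Hence
\[
a\Big(\frac{R_k}{S_\nu}-2a\Big)=\frac{a(R_k-2a)}{S_\nu}+2a^2(S_\nu^{-1}-1)\Rightarrow G+(8/\theta)^{1/2}Z.
\]
Thus $a\{q_{k,\nu}(\alpha)-2a\}\to x_\alpha(\theta)$.

The worst-case error is at least the error at equal variances. By \eqref{eq:MD}, it is at most $\pr\{\sqrt2D>q_{k,\nu}(\alpha)\}$. By \eqref{eq:limM}, both bounds have the stated limit.

(c) We first bound the critical values. Let $\ell_f$ be the lower $\alpha/2$ point of $S_f$. There is a constant $K$, depending only on $\alpha$, such that $1/\ell_f\le1+Kf^{-1/2}$ for all real $f\ge1$. This follows from Chebyshev's inequality for large $f$, and from continuity on the remaining compact range.

The union bound gives $q_{k,f}(\alpha)\le q_k(\alpha/2)/\ell_f$. So, by \eqref{eq:classical}, the C and Games--Howell procedures satisfy the deterministic bound
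\begin{equation}\label{eq:crit}
\sqrt2\max_{i<j}c_{ij}\le\{2a+O(L/a)\}(1+K\nu^{-1/2})
\end{equation}
with $L=1$. The upper $\alpha/2$ point of $R'_k$ is at most $\{2\log(k^2/\alpha)\}^{1/2}$. Hence \eqref{eq:crit} holds for T3 with $L=\log\log k$. In each case, the hypothesis says that $a^4/(\nu L)\to\infty$.

We show that, at equal variances, $\sqrt2M$ exceeds the bound \eqref{eq:crit} with probability tending to one. By passing to subsequences, it suffices to treat three cases.

\emph{Case 1: $\nu/\log k\to\infty$.} Lemma~\ref{lem:ext}(ii) gives $\sqrt2M=2A+O_P(1/a)$ and $A/a\to1$. By \eqref{eq:A},
\[
2A-2a\ge\{1+o(1)\}\frac{a^3}{2\nu}.
\]
The bound \eqref{eq:crit} exceeds $2a$ by $O(L/a+a\nu^{-1/2})$. Both this quantity and $1/a$ are $o(a^3/\nu)$.

\emph{Case 2: $\nu\to\infty$ and $\nu=O(\log k)$.} Lemma~\ref{lem:ext}(i) gives $\sqrt2M=2A\{1+o_P(1)\}$, and \eqref{eq:A} gives $\liminf A/a>1$. The bound \eqref{eq:crit} is $2a\{1+o(1)\}$.

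\emph{Case 3: $\nu$ is constant.} Comparing the groups with the largest and smallest $T_i$ gives $M\ge\min(T^+,T^-)$. The Student law has polynomial tails, so $\min(T^+,T^-)/a\to\infty$ in probability. The bound \eqref{eq:crit} is $O(a)$.\qed

\section{Proof of Theorem~\ref{thm:sym}}

Apply Theorem~\ref{thm:pivot} with the sign-change groups and $\kappa_i=1/n_i$. Put
\[
V_i=Y_i/\rho_i=\one^\top e_i/\|e_i\|.
\]
Given the absolute residuals, $V_i$ is a sum of independent random signs whose coefficients have unit Euclidean norm. Hoeffding's inequality gives $\pr(|V_i|>b)\le2e^{-b^2/2}=\beta/k$. So, with probability at least $1-\alpha$,
\[
H\le\tau_k(\alpha-\beta)\qquad\text{and}\qquad\max_i|V_i|\le b.
\]
We work on this event. Identity \eqref{eq:norm} gives $\rho_i^2(n_i-V_i^2)=\nu_is_i^2$. Hence $s_i>0$ and $\rho_i\le r_i$.

We use the Berry--Esseen inequality of \citet{shevtsova2010}. For a sum of independent centered variables with total variance one, the distribution function differs from $\Phi$ by at most $0.56$ times the sum of the third absolute moments. The rank $U_i$ lies between the left and right limits at $V_i$ of the randomization distribution function. Therefore
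\[
|\Phi(z_i)-\Phi(V_i)|\le0.56\,\frac{\|e_i\|_\infty}{\|e_i\|}\le\Delta_i.
\]
The last step uses
\[
\|e_i\|_\infty\le\|X_i-\bar X_i\one\|_\infty+|Y_i|,\qquad\|e_i\|\ge\|X_i-\bar X_i\one\|,\qquad\frac{|Y_i|}{\|e_i\|}=\frac{|V_i|}{n_i}.
\]

Suppose that $\Phi(b)+\Delta_i<1$. Since $|V_i|\le b$, each of the intervals $[V_i-\zeta_i,V_i]$ and $[V_i,V_i+\zeta_i]$ has normal probability at least $\Phi(b+\zeta_i)-\Phi(b)=\Delta_i$. It follows that $|z_i-V_i|\le\zeta_i$. For every pair whose interval is bounded, we obtain
\begin{align*}
|Y_i-Y_j|&\le|\rho_iz_i-\rho_jz_j|+\rho_i\zeta_i+\rho_j\zeta_j\\
&\le\tau_k(\alpha-\beta)(r_i^2+r_j^2)^{1/2}+\zeta_ir_i+\zeta_jr_j.
\end{align*}
This proves coverage.

For the second claim, $b^2=2\log\log n+O(1)$. Thus $r_i/s_i\to1$ and $\tau_k(\alpha-\beta)\to\tau_k(\alpha)$. The fourth-moment assumption gives $\|X_i-\bar X_i\one\|_\infty=O_P(n_i^{1/4})$, so $\Delta_i=O_P(n^{-1/4})$. For large $n$, we have $\Phi'(b+1)\ge(\log n)^{-2}$. Finally, $\zeta_i\le\Delta_i/\Phi'(b+1)$ whenever the right side is at most one. Hence $\zeta_i\to0$ in probability.\qed

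\end{document}
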